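\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\Tp}{\mathrm{T}^+}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Cpt}{\mathbb K}
\newcommand{\Adj}{\mathbb L}

\title[KK-contractible C*-algebras]{A short proof of the classification of simple separable KK-contractible C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

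\begin{document}

\begin{abstract}
A short proof is given that the scaled cone of traces is a complete invariant for the simple separable KK-contractible C*-algebras which have finite nuclear dimension and a non-zero trace. Maps are first classified in the trace norm by a convexity argument, and are then corrected in norm by means of a single embedding of a Hilbert module into the sequence algebra.
\end{abstract}

\maketitle

\section{Introduction}

Simple separable KK-contractible C*-algebras with finite nuclear dimension were classified by Elliott and Niu, and by Elliott, Gong, Lin, and Niu (\cite{EN}, \cite{EGLN}). This paper gives a simpler proof of their theorem:

\begin{Theorem}[Theorem \ref{clas-thm}]
Let $A$ and $B$ be simple separable KK-contractible C*-algebras which have finite nuclear dimension and non-zero traces. Every isomorphism $(\Tp B,\Sigma B)\to(\Tp A,\Sigma A)$ is induced by an isomorphism $A\to B$. Moreover, $A$ is an inductive limit of Razak algebras.
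\end{Theorem}

Here a trace is understood to be densely defined and lower semicontinuous. The traces form a cone $\Tp A$, topologized by pointwise convergence on the Pedersen ideal, and $\Sigma A=\{\tau\in\Tp A:\|\tau\|\leq 1\}$. KK-contractible means that $\mathrm{KK}(A,A)=0$.

Finite nuclear dimension enters only through nuclearity and absorption of the Jiang-Su algebra $\Z$. The proof therefore applies directly to tensor products with the Razak-Jacelon algebra $\W$ (\cite{Razak}, \cite{Jacelon}), and recovers the following consequence of \cite{EGLN} and \cite{CE}:

\begin{Corollary}[Corollary \ref{cor-WW}]
The classification applies to $A\otimes\W$ for every simple separable nuclear C*-algebra $A$. One has $\W\otimes\W\cong\W$.
\end{Corollary}

The original proof rests on tracial approximation, the quasidiagonality theorem (\cite{TWW}), the classification of maps out of Razak algebras (\cite{Robert-Cu}), and a separate proof of UHF-stability. None of these is used here. We follow instead the plan of Schafhauser (\cite{Sch-TWW}, \cite{Sch-AF}): classify maps into the sequence algebra $B_\infty$ modulo the ideal $J$ of tracially null sequences, and then lift. This plan is carried out for unital algebras in \cite{CGSTW}. Related methods treat UHF-stable KK-contractible algebras with a unique trace (\cite{Nawata}), and algebras already of the form $A\otimes\W\otimes\K$, simple or not (\cite{OpenAI}). In \cite{CGSTW}, the first step depends on complemented partitions of unity (\cite{CETWW}, \cite{CETW}). The second depends on the stability and corona factorization properties of subalgebras of $J$, the Elliott-Kucerovsky theorem (\cite{EK}), and a KK-uniqueness theorem (see also \cite{Szabo}). These tools are not used here either.

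Our first step (Section \ref{sec-trace}) is to solve the problem at finitely many traces, using Connes' theorem, and then to average the solutions with weights given by the Hahn-Banach theorem. For the second step (Section \ref{sec-ext}), consider a separable extension $0\to I\to E\to A\to 0$ with $E\subset B_\infty$ and $I\subset J$. Adding an irreducible representation of $A$ gives a larger extension $\hat E$. In $\hat E$, the existence and the uniqueness of splittings are immediate from the classical theorems of Kasparov and of Dadarlat and Eilers. The usual difficulty is to remove the added representation. Our main observation (Theorem \ref{return}) is that there is no need to remove it:
\[
\textit{the inclusion $E\to B_\infty$ extends to a homomorphism $\hat E\to B_\infty$.}
\]
This takes one application of strict comparison, and it yields both existence and uniqueness.

\section{The reduction class $\mathcal R$}

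Write $\Delta_A$ for the space of tracial states of $A$, $\tilde A$ for the unitization, and $\K$ for the compact operators. Traces are extended to $A\otimes\K$ in the usual way, and $\dd_\tau(a)=\lim_n\tau(a^{1/n})$. The following standard facts will be used.

\begin{thm}\label{facts}
Let $A$ be a simple separable nuclear C*-algebra.
\begin{enumerate}
\item\label{f-Z} If $A$ is non-elementary and has finite nuclear dimension, then it is $\Z$-stable {\rm(\cite{Winter}, \cite{Tikuisis})}. $\Z$-stability passes to hereditary subalgebras of $A\otimes\K$ {\rm(\cite{TW})}.
\item\label{f-cone} Restriction to a non-zero hereditary subalgebra is an isomorphism of trace cones {\rm(\cite[Section 1.1]{CE})}. If $a\neq0$ is a positive element of the Pedersen ideal, then $\{\tau:\tau(a)=1\}$ is a base of $\Tp A$ and a compact metrizable Choquet simplex {\rm(\cite[Proposition 3.4]{TT})}.
\end{enumerate}
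Suppose further that $A$ is $\Z$-stable and stably projectionless, with $\Tp A\neq\{0\}$.
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{f-comp} If all traces are bounded, and $a,b\in A^+$ satisfy $\dd_\tau(a)<\dd_\tau(b)$ for all $\tau\in\Delta_A$, then $a$ is Cuntz subequivalent to $b$ {\rm(\cite{Rordam-Z}; see \cite[Section 1.2]{CE})}.
\item\label{f-rank} Each continuous linear function $\Tp A\to[0,\infty)$ vanishing only at $0$ has the form $\tau\mapsto\dd_\tau(c)$ with $c\in(A\otimes\K)^+$ {\rm(\cite[Section 6]{ERS})}.
\item\label{f-mod} If $a,b\in(A\otimes\K)^+$ and $\dd_\tau(a)=\dd_\tau(b)$ for all $\tau\in\Tp A$, then the Hilbert modules $\overline{a(A\otimes\K)}$ and $\overline{b(A\otimes\K)}$ are isomorphic {\rm(\cite[Theorem 1.2]{Robert-Z})}.
\end{enumerate}
\end{thm}

A simple separable KK-contractible C*-algebra $A$ is non-elementary, since $\mathrm K_0(A)=0$. If it has a non-zero trace, then it is stably projectionless: a non-zero unital corner of $A\otimes\K$ would have both a tracial state and zero $\mathrm K_0$-group. As in \cite{EN}, the theorem will be reduced to the case of a compact space of tracial states. We include the standing hypotheses in the definition.

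\begin{defn}
Denote by $\mathcal R$ the class of simple, separable, nuclear, $\Z$-stable, KK-contractible C*-algebras $A$ such that every trace is bounded and $\Delta_A$ is non-empty and compact.
\end{defn}

\begin{lem}\label{kappa}
Let $B\in\mathcal R$. There are a homomorphism $\kappa:\mathrm C([0,1],B)\to B$ and unitary multipliers $s_k$ of $B$ such that $s_kbs_k^*\to\kappa(b)$ for each constant function $b\in B$, and
\begin{equation}\label{integral}
\tau(\kappa(f))=\int_0^1\tau(f(t))\,dt,\quad f\in \mathrm C([0,1],B),\ \tau\in\Delta_B.
\end{equation}
\end{lem}

\begin{proof}
One has $\Z\otimes\Z\cong\Z$, and unital endomorphisms of $\Z$ are approximately inner (\cite{JS}). As $B$ is $\Z$-stable, this gives an isomorphism $\kappa:B\otimes\Z\to B$ and unitary multipliers $s_k$ with $s_kbs_k^*\to\kappa(b\otimes1)$. Since $\Z$ has a unique tracial state $\tr$, it follows that $\tau\circ\kappa=\tau\otimes\tr$. By Theorem 2.1 of \cite{Rordam-Z}, $\Z$ contains a unital copy of $\mathrm C([0,1])$ on which $\tr$ is the Lebesgue integral. Restrict $\kappa$ to $B\otimes\mathrm C([0,1])$.
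\end{proof}

\section{Maps with prescribed traces}\label{sec-trace}

From here through Theorem \ref{exist}, fix $A,B\in\mathcal R$ and a continuous affine map $\xi:\Delta_B\to\Delta_A$. For $b\in B$, put $\|b\|_{2,\tau}=\tau(b^*b)^{1/2}$ and $\|b\|_2=\sup_{\tau\in\Delta_B}\|b\|_{2,\tau}$.

\begin{defn}
A \emph{$\xi$-sequence} is a sequence of completely positive contractive (c.p.c.) maps $\phi_n:A\to B$ such that, for all $a,b\in A$,
\[
\sup_{\tau\in\Delta_B}|\tau(\phi_n(a))-\xi(\tau)(a)|\to0\quad\text{and}\quad\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|_2\to0.
\]
It is called \emph{multiplicative} if the second limit holds in the operator norm.
\end{defn}

The two propositions of this section are essentially cases of Theorem A of \cite{CETW}. We prove them directly from the next lemma. Convex separation over the traces is used in \cite{CETWW} on the way to partitions of unity, and in \cite{OpenAI} it is combined with averaging in a UHF factor.

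\begin{lem}\label{average}
Let $P$ be a path-connected space, let $f_1,\dots,f_m:P\to\aff(\Delta_B)$ be norm-continuous, and let $\eps>0$. Suppose that for any $\tau_1,\dots,\tau_m\in\Delta_B$ there is $p\in P$ with $f_i(p)(\tau_i)<\eps$ for all $i$. Then there is a path $(p_t)_{t\in[0,1]}$ in $P$ such that
\[
\int_0^1f_i(p_t)(\tau)\,dt<\eps,\quad\tau\in\Delta_B,\ i=1,\dots,m.
\]
\end{lem}

\begin{proof}
Put $f=(f_1,\dots,f_m)$, and let $O\subset\aff(\Delta_B)^m$ be the open convex set of tuples of functions everywhere less than $\eps$. Suppose that $O$ misses the convex hull of $f(P)$. Then there is a bounded functional $\ell$ with $\ell(g)<\ell(f(p))$ for all $g\in O$ and $p\in P$. As $O$ is closed under subtracting positive tuples, $\ell$ is positive, and so $\ell(g)=\sum_ic_ig_i(\tau_i)$ for some $c_i\geq0$ and $\tau_i\in\Delta_B$. Choose $p$ for these $\tau_i$. The constants $g_i=f_i(p)(\tau_i)$ form an element $g\in O$ with $\ell(g)=\ell(f(p))$, a contradiction.

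Thus some convex combination $\sum_jr_jf(p^{(j)})$ lies in $O$. Fix a path through the points $p^{(j)}$, and reparametrize it so that it rests at $p^{(j)}$ for time $(1-\delta)r_j$. Since $f$ is bounded on the path, a sufficiently small $\delta>0$ gives the conclusion.
\end{proof}

\begin{prop}\label{tr-exist}
There exists a $\xi$-sequence.
\end{prop}

\begin{proof}
Let $\mathcal F=-\mathcal F$ be a finite set of self-adjoint elements of $A$, and let $\eps>0$. We need a c.p.c.\ map $\phi:A\to B$ such that, for all $\tau\in\Delta_B$,
\begin{equation}\label{tests}
\tau(\phi(a))-\xi(\tau)(a)<\eps\quad\text{and}\quad\|\phi(ab)-\phi(a)\phi(b)\|_{2,\tau}^2<\eps,\quad a,b\in\mathcal F.
\end{equation}
It is enough to achieve this at finitely many given traces $\tau_1,\dots,\tau_m$. Indeed, the left-hand sides are continuous and affine in $\tau$. Lemma \ref{average}, applied to the convex set of c.p.c.\ maps with the point-norm topology, then gives a path $(\phi_t)$. By \eqref{integral}, the map $a\mapsto\kappa(t\mapsto\phi_t(a))$ satisfies \eqref{tests} at every trace.

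Let $\sigma$ be the mean of the $\tau_i$, and regard $B$ as a subalgebra of $M=\pi_\sigma(B)''$. This algebra is of type $\mathrm{II}_1$, as $B$ has no non-zero finite-dimensional representation. One has $\tau_i=\sigma(h_i\,\cdot)$ with $h_i\in M$ central. Choose non-zero central projections $z_1,\dots,z_r$ with sum $1$, on each of which all the $h_i$ are nearly scalar, and put $\sigma_j=\sigma(z_j\,\cdot)/\sigma(z_j)\in\Delta_B$. Then $\sum_j\tau_i(z_j)\sigma_j$ is as close in norm to $\tau_i$ as we wish. Since $\xi$ is continuous and affine, we may assume that
\[
\Big|\sum_j\tau_i(z_j)\,\xi(\sigma_j)(a)-\xi(\tau_i)(a)\Big|<\eps/2,\quad a\in\mathcal F,\ i=1,\dots,m.
\]
Tracial states of nuclear C*-algebras are amenable (\cite[Theorem 6.2.7 and Proposition 6.3.4]{BO}). So there are c.p.c.\ maps $\theta_j:A\to\mathrm M_{k_j}$ with
\[
|\tr(\theta_j(a))-\xi(\sigma_j)(a)|<\eps/2\quad\text{and}\quad\|\theta_j(ab)-\theta_j(a)\theta_j(b)\|_{2,\tr}^2<\eps,\quad a,b\in\mathcal F.
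\]
Embed $\mathrm M_{k_j}$ unitally in $z_jM$. On this copy, $\tau_i$ equals $\tau_i(z_j)\tr$. Hence $\bigoplus_j\theta_j:A\to M$ satisfies \eqref{tests} at $\tau_1,\dots,\tau_m$.

It remains to move the range into $B$. Completely positive maps $\mathrm M_k\to M$ correspond to positive elements of $\mathrm M_k(M)$. By Kaplansky's density theorem, the inclusion $\bigoplus_j\mathrm M_{k_j}\to M$ is therefore the pointwise strong* limit of a bounded net of completely positive maps $\iota$ into $B$. Multiplying on both sides by $\max(1,\iota(1))^{-1/2}$ makes these maps contractive and does not change the limit. The inequalities are strict, so they hold for $\phi=\iota\circ\bigoplus_j\theta_j$ with $\iota$ far enough along the net.
\end{proof}

\begin{prop}\label{tr-uniq}
If $(\phi_n)$ and $(\psi_n)$ are $\xi$-sequences, then there are unitaries $u_n\in\tilde B$ with $\|u_n\phi_n(a)u_n^*-\psi_n(a)\|_2\to0$ for all $a\in A$.
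\end{prop}

\begin{proof}
Fix a finite set $\mathcal F\subset A$ and $\eps>0$. For self-adjoint $h\in B$, put
\[
f_n(h)(\tau)=\sum_{a\in\mathcal F}\|e^{ih}\phi_n(a)e^{-ih}-\psi_n(a)\|_{2,\tau}^2 .
\]
We claim that, for all large $n$, each $\tau\in\Delta_B$ admits an $h$ with $f_n(h)(\tau)<\eps$. This is the familiar uniqueness argument for maps into a finite von Neumann algebra (see \cite{CGNN}).

Suppose that the claim fails, at a trace $\tau_n$, for all $n$ in an infinite set. Let $\omega$ be a free ultrafilter on that set, and let $(M,\tau_\omega)$ be the tracial ultraproduct of the algebras $(\pi_{\tau_n}(B)'',\tau_n)$. The two sequences induce homomorphisms $\phi,\psi:A\to M$. Let $z\in M$ be central and represented by positive contractions $z_n$. Then $\sup_u\|uz_nu^*-z_n\|_{2,\tau_n}\to0$ along $\omega$, the supremum being over the unitaries of $\pi_{\tau_n}(B)''$. By Dixmier's averaging theorem, we may take each $z_n$ to be central. Then $\tau_n(z_n\,\cdot)$ is a trace on $B$ of norm at most one, and hence
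\[
\tau_\omega(z\phi(a))=\tau_\omega(z\psi(a)),\quad a\in A.
\]
It follows that $\phi$ and $\psi$ extend to unital normal embeddings of $N=\pi_\sigma(A)''$, where $\sigma=\lim_\omega\xi(\tau_n)\in\Delta_A$, and that the extensions have the same centre-valued trace. By comparison of projections, they are unitarily equivalent on each finite-dimensional subalgebra of $N$. Since $A$ is nuclear, $N$ is hyperfinite (\cite{Connes}). So some unitary $e^{ih}\in M$ satisfies $\sum_{a\in\mathcal F}\|e^{ih}\phi(a)e^{-ih}-\psi(a)\|_{2,\tau_\omega}^2<\eps$. By Kaplansky's theorem, $h$ is represented by a bounded sequence of self-adjoint $h_n\in B$. Then $\lim_\omega f_n(h_n)(\tau_n)<\eps$, a contradiction.

For large $n$, Lemma \ref{average} (with $m=1$) now gives a self-adjoint $h\in\mathrm C([0,1],B)$ such that, by \eqref{integral}, the unitary $w=e^{i\kappa(h)}$ satisfies
\[
\|w\kappa(\phi_n(a))w^*-\kappa(\psi_n(a))\|_2^2\leq\eps,\quad a\in\mathcal F.
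\]
For $k$ large (depending on $n$), the unitary $u_n=s_k^*ws_k\in\tilde B$ then satisfies $\|u_n\phi_n(a)u_n^*-\psi_n(a)\|_2^2<2\eps$ for $a\in\mathcal F$. A diagonal argument over $\mathcal F$ and $\eps$ completes the proof.
\end{proof}

\section{Extensions in the sequence algebra}\label{sec-ext}

Fix a pure state $\lambda$ of $A$, with GNS representation $\pi$ on $H$ and cyclic vector $\eta$. Since $A$ is simple, non-unital and non-elementary, the unital extension of $\pi$ to $\tilde A$ is faithful modulo the compact operators.

For a Hilbert module $X$, write $\Adj(X)$ and $\Cpt(X)$ for the adjointable and the compact operators. For a C*-algebra $I$, put $H_I=H\otimes I$, and write $\pi$ also for the representation $\pi\otimes1$ on $H_I$. As $A$ is KK-contractible, $\mathrm{KK}(A,I)=\mathrm{KK}^1(A,I)=0$ for every separable $I$. As $A$ is also nuclear, three general theorems of KK-theory take the following form. No hypothesis on $I$ is needed beyond separability.

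\begin{thm}\label{KK}
Let $I$ be a separable C*-algebra.
\begin{enumerate}
\item\label{k-abs} {\rm(Voiculescu-Kasparov, \cite[Theorem 6]{Kas-SV}.)} For any homomorphism $\sigma:A\to\Adj(H_I)$, there are unitaries $w_k:H_I\oplus H_I\to H_I$ such that, for each $a\in A$, the operators $w_k(\pi(a)\oplus\sigma(a))w_k^*-\pi(a)$ are compact and tend to $0$ in norm.
\item\label{k-ext} {\rm($\mathrm{Ext}=\mathrm{KK}^1$, \cite[\S7]{Kas-KK}.)} For any homomorphism $\beta:A\to\Adj(H_I)/\Cpt(H_I)$, there is a homomorphism $\sigma:A\to\Adj(H_I)$ such that $\beta\oplus\sigma$, taken modulo the compact operators, lifts to a homomorphism $A\to\Adj(H_I\oplus H_I)$.
\item\label{k-de} {\rm(Dadarlat-Eilers, \cite[Theorem 3.8]{DE}.)} If homomorphisms $\alpha,\alpha':A\to\Adj(H_I)$ agree modulo $\Cpt(H_I)$, then there are a homomorphism $\sigma:A\to\Adj(H_I)$ and unitaries $u_k\in1+\Cpt(H_I\oplus H_I)$ such that $u_k(\alpha(a)\oplus\sigma(a))u_k^*\to\alpha'(a)\oplus\sigma(a)$ in norm for all $a\in A$.
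\end{enumerate}
\end{thm}

Let $0\to I\to E\xrightarrow{q}A\to0$ be an extension with $E$ separable and $I\neq0$. The algebra $E$ acts on $I$ by left multiplication. Define
\[
X=I\oplus H_I,\qquad\rho:E\ni x\mapsto x\oplus\pi(q(x))\in\Adj(X),\qquad\hat E=\rho(E)+\Cpt(X).
\]
The operator $\rho(x)$ is compact exactly when $x\in I$. So $\hat q(\rho(x)+k)=q(x)$ defines a homomorphism of $\hat E$ onto $A$ with kernel $\Cpt(X)$. By a splitting of a surjection we mean a homomorphism which is a right inverse.

\begin{lem}\label{split}
The map $\hat q$ has a splitting. If $\phi$ and $\psi$ are splittings of $q$, then there are unitaries $u_k\in1+\Cpt(X)$ with $u_k\rho(\phi(a))u_k^*\to\rho(\psi(a))$ for all $a\in A$.
\end{lem}

\begin{proof}
Note that $X\cong H_I$. For any $\sigma$, Theorem \ref{KK}(\ref{k-abs}) gives unitaries $W_k=1_I\oplus w_k:X\oplus H_I\to X$ such that
\[
W_k\big(\rho(x)\oplus\sigma(q(x))\big)W_k^*-\rho(x)
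\]
is compact and tends to $0$, for each $x\in E$. For the first assertion, apply Theorem \ref{KK}(\ref{k-ext}) to the map $q(x)\mapsto\rho(x)+\Cpt(X)$, and conjugate the resulting lift by $W_1$. For the second, apply Theorem \ref{KK}(\ref{k-de}) to $\rho\circ\phi$ and $\rho\circ\psi$, and conjugate the $k$th unitary by $W_k$.
\end{proof}

Now put
\[
B_\infty=\ell^\infty(B)/c_0(B),\qquad J=\{(x_n)\in B_\infty:\|x_n\|_2\to0\}.
\]
A $\xi$-sequence induces a c.p.c.\ map $\theta:A\to B_\infty$. Modulo the ideal $J$, this map is a non-zero homomorphism, and hence is injective. Thus $\theta(A)+J$ is a C*-algebra, and $q(\theta(a)+y)=a$, for $y\in J$, defines a homomorphism of it onto $A$. Since $|\tau(b)|\leq\|b\|_2$, one has
\begin{equation}\label{trace-E}
\sup_{\tau\in\Delta_B}|\tau(x_n)-\xi(\tau)(q(x))|\to0,\quad x=(x_n)\in\theta(A)+J.
\end{equation}
For the rest of this section, let $E$ be a separable C*-algebra with
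\[
\theta(A)\subset E\subset\theta(A)+J\quad\text{and}\quad I:=E\cap J\neq0,
\]
and let $e$ be a strictly positive contraction in $I$.

The next lemma combines excision of a pure state (\cite{AAP}) with comparison, as is done in \cite{EK} and \cite{MS}. In $B_\infty$ the outcome is an exact identity.

\begin{lem}\label{vector}
There is $v\in J$ such that $v^*xv=\lambda(q(x))e^2$ for all $x\in E$.
\end{lem}

\begin{proof}
The state $\mu=\lambda\circ q$ of $E$ is pure. Put $L=\{x\in E:\mu(x^*x)=0\}$. By Kadison's transitivity theorem, $\ker\mu=L+L^*$, and there is a positive contraction $h_0\in E$ with $\mu(h_0)=1$. Let $g$ be a strictly positive contraction in $L\cap L^*$, and put $h=h_0(1-g)h_0$. This is a positive contraction in $E$ with $\mu(h)=1$.

It suffices to find $v\in B_\infty$ with
\begin{equation}\label{hv}
hv=v\quad\text{and}\quad v^*v=e^2 .
\end{equation}
Indeed, such a $v$ lies in $J$. From $v^*(1-h_0^2)v+v^*h_0gh_0v=0$ we get $h_0v=v$ and $gv=0$, and hence $Lv=0$. Since $x-\mu(x)h_0\in L+L^*$, it follows that $v^*xv=\mu(x)e^2$.

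Represent $h$ and $e^2$ by sequences $(h_n)_{n\geq1}$ and $(c_n)_{n\geq1}$ of positive contractions. Fix $0<\delta<1$, and put $b_n=(h_n-(1-\delta))_+$. As $\|q(h)\|=1$, the element $a=(q(h)-(1-\delta))_+$ is non-zero. Since $A$ is simple and $\Delta_B$ is compact, $\inf_\tau\xi(\tau)(a)>0$. By \eqref{trace-E}, $\tau(b_n)\to\xi(\tau)(a)$ and $\tau(c_n)\to0$, uniformly in $\tau$. So, for all large $n$,
\[
\dd_\tau((c_n-\delta)_+)\leq\tau(c_n)/\delta<\tau(b_n)\leq\dd_\tau(b_n),\quad\tau\in\Delta_B .
\]
By Theorem \ref{facts}(\ref{f-comp}), $(c_n-\delta)_+$ is Cuntz subequivalent to $b_n$. Hence there is $v_n\in\overline{b_nB}$ with $v_n^*v_n=(c_n-2\delta)_+$. Then $\|h_nv_n-v_n\|\leq\delta$ and $\|v_n^*v_n-c_n\|\leq2\delta$. Letting $\delta$ tend to $0$ sufficiently slowly with $n$, we obtain \eqref{hv}.
\end{proof}

\begin{thm}\label{return}
There is a homomorphism $\Lambda:\hat E\to B_\infty$ such that $\Lambda(\rho(x))=x$ for all $x\in E$, and $\Lambda(\Cpt(X))\subset J$.
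\end{thm}

\begin{proof}
Let $v$ be as in Lemma \ref{vector}. For $b\in I$ one has $v^*b^*bv=0$, and so $Iv=0$. Thus, for $x,x'\in E$ and $b,c,c'\in I$,
\[
b^*(xvc)=0\quad\text{and}\quad(xvc)^*(x'vc')=\lambda(q(x^*x'))\,(ec)^*(ec').
\]
These identities say that the assignment
\[
V:\ b\oplus\sum_i\pi(q(x_i))\eta\otimes ec_i\ \longmapsto\ b+\sum_ix_ivc_i\qquad(b,c_i\in I,\ x_i\in E)
\]
preserves inner products. It is therefore well defined and isometric. Its domain is dense in $X$, so it extends to a right $I$-module map $V:X\to J$ with
\[
V(\zeta)^*V(\zeta')=\langle\zeta,\zeta'\rangle\quad\text{and}\quad V(\rho(x)\zeta)=xV(\zeta),\quad\zeta,\zeta'\in X,\ x\in E.
\]

By the first of these relations, there is a homomorphism $\Lambda_0:\Cpt(X)\to J$ which takes the rank-one operator $\zeta\langle\zeta',\cdot\,\rangle$ to $V(\zeta)V(\zeta')^*$. (Represent $B_\infty$ faithfully on a Hilbert space $H'$. Then $U(\zeta\otimes y)=V(\zeta)y$ defines an isometry $X\otimes_IH'\to H'$, and $\Lambda_0(k)=U(k\otimes1)U^*$.) By the second relation,
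\[
\Lambda_0(\rho(x)k)=x\Lambda_0(k),\quad x\in E,\ k\in\Cpt(X).
\]
For $b,c\in I$, the operator $\rho(bc^*)$ is the rank-one operator determined by $b\oplus0$ and $c\oplus0$. So $\Lambda_0(\rho(x))=x$ for all $x\in I$, that is, whenever $\rho(x)$ is compact. Consequently
\[
\Lambda(\rho(x)+k)=x+\Lambda_0(k)
\]
is well defined and is a homomorphism.
\end{proof}

\section{Classification of KK-contractible C*-algebras}

\subsection{Uniqueness theorem}

Let $(a_j)$ be a dense sequence in the unit ball of $A$. For c.p.c.\ maps $\phi,\psi:A\to B$, put
\[
D(\phi,\psi)=\sum_j2^{-j}\|\phi(a_j)-\psi(a_j)\|\quad\text{and}\quad\bar D(\phi,\psi)=\inf_uD(\mathrm{ad}(u)\circ\phi,\psi),
\]
where $u$ runs over the unitaries of $\tilde B$. Then $D$ is a complete, unitarily invariant metric for the point-norm topology.

\begin{thm}\label{uniq}
If $(\phi_n)$ and $(\psi_n)$ are multiplicative $\xi$-sequences, then $\bar D(\phi_n,\psi_n)\to0$. In particular, any two homomorphisms $A\to B$ which induce $\xi$ are approximately unitarily equivalent.
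\end{thm}

\begin{proof}
By Proposition \ref{tr-uniq}, we may assume that the induced homomorphisms $\phi,\psi:A\to B_\infty$ agree modulo $J$. Take $\theta=\phi$ and $E=\textrm{C*}(\phi(A),\psi(A))$, so that $\phi$ and $\psi$ are splittings of $q:E\to A$. If $I=0$, then $\phi=\psi$. Otherwise, apply the unitization of $\Lambda$ (Theorem \ref{return}) to the unitaries $u_k$ of Lemma \ref{split}. This gives
\[
\Lambda(u_k)\phi(a)\Lambda(u_k)^*\to\psi(a),\quad a\in A.
\]
Each $\Lambda(u_k)$ is represented by a sequence of unitaries of $\tilde B$, and so $\bar D(\phi_n,\psi_n)\to0$.
\end{proof}

\subsection{Existence theorem}

\begin{thm}\label{exist}
There is a homomorphism $\phi:A\to B$ with $\tau\circ\phi=\xi(\tau)$ for all $\tau\in\Delta_B$.
\end{thm}

\begin{proof}
Let $\theta:A\to B_\infty$ be induced by a $\xi$-sequence (Proposition \ref{tr-exist}), and take $E=\textrm{C*}(\theta(A))$. There is a homomorphism $A\to B_\infty$ which agrees with $\theta$ modulo $J$. If $I=0$, it is $\theta$ itself. Otherwise it is $\Lambda\circ\gamma$, where $\gamma$ is a splitting of $\hat q$ (Lemma \ref{split}); indeed, $\gamma(a)-\rho(\theta(a))$ is compact, so $\Lambda(\gamma(a))-\theta(a)\in J$. By the Choi-Effros lifting theorem (\cite[Appendix C]{BO}), this homomorphism is induced by c.p.c.\ maps $\phi_n:A\to B$. They form a multiplicative $\xi$-sequence.

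We finish with the usual reindexing argument (see \cite{Gabe}). Any two subsequences of $(\phi_n)$ are multiplicative $\xi$-sequences, so Theorem \ref{uniq} shows that $(\phi_n)$ is Cauchy for $\bar D$. Pass to a subsequence with $\bar D(\phi_n,\phi_{n+1})<2^{-n}$, and conjugate its terms successively so that $D(\phi_n,\phi_{n+1})<2^{-n}$. The result is still a multiplicative $\xi$-sequence, and its limit is the required homomorphism.
\end{proof}

\subsection{Classification theorem}

\begin{thm}\label{clas-R}
Let $A,B\in\mathcal R$. Every affine homeomorphism $\xi:\Delta_B\to\Delta_A$ is induced by an isomorphism $A\to B$.
\end{thm}

\begin{proof}
Theorem \ref{exist} gives $\phi:A\to B$ and $\psi:B\to A$ inducing $\xi$ and $\xi^{-1}$. By Theorem \ref{uniq}, both compositions are approximately unitarily equivalent to the identity maps. Elliott's intertwining argument (\cite[Corollary 2.3.4]{Rordam-book}) gives an isomorphism approximately unitarily equivalent to $\phi$, which therefore induces $\xi$.
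\end{proof}

Recall that a Razak algebra (\cite{Razak}) is a finite direct sum of algebras of the form
\[
\{f\in\mathrm C([0,1],\mathrm M_k\otimes\mathrm M_{n+1}):f(0)=c\otimes(1_n\oplus0)\text{ and }f(1)=c\otimes1_{n+1}\text{ for some }c\in\mathrm M_k\}.
\]

\begin{thm}\label{clas-thm}
Let $A$ and $B$ be simple separable KK-contractible C*-algebras. Assume that they have finite nuclear dimension, or just that they are nuclear and $\Z$-stable.

If $\Tp A\neq\{0\}$, then every isomorphism of topological cones $\xi:\Tp B\to\Tp A$ with $\xi(\Sigma B)=\Sigma A$ is induced by an isomorphism $A\to B$, and $A$ is an inductive limit of Razak algebras.

If $\Tp A=\{0\}$, then $A\cong\mathcal O_2$ or $A\cong\mathcal O_2\otimes\K$, according as $A$ is unital or not.
\end{thm}

\begin{proof}
By Theorem \ref{facts}(\ref{f-Z}), the algebras are nuclear and $\Z$-stable under either assumption. If $\Tp A=\{0\}$, then $A$ is purely infinite (\cite{Rordam-Z}), and hence unital or stable. As in \cite{EN}, this case is covered by the Kirchberg-Phillips theorem (see \cite{Rordam-book}).

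Assume that $\Tp A\neq\{0\}$, and let $\xi$ be given. Then $A$ and $B$ are stably projectionless. Fix a non-zero positive element $a$ of the Pedersen ideal of $A$. By Theorem \ref{facts}(\ref{f-rank}), there are $c_A\in(A\otimes\K)^+$ and $c_B\in(B\otimes\K)^+$ with
\[
\dd_{\xi(\tau)}(c_A)=\xi(\tau)(a)=\dd_\tau(c_B),\quad\tau\in\Tp B.
\]
Let $A_0$ and $B_0$ be the hereditary subalgebras they generate, and identify their trace cones with $\Tp A$ and $\Tp B$ by Theorem \ref{facts}(\ref{f-cone}). The norm of a trace $\tau$ on $A_0$ is $\dd_\tau(c_A)=\tau(a)$. So all traces of $A_0$ are bounded, and $\Delta_{A_0}$ is the compact base $\{\tau:\tau(a)=1\}$. Likewise, all traces of $B_0$ are bounded, and $\Delta_{B_0}=\xi^{-1}(\Delta_{A_0})$. By Brown's theorem (\cite{Brown}), $A_0\otimes\K\cong A\otimes\K$ and $B_0\otimes\K\cong B\otimes\K$. These isomorphisms come from partial isometries in multiplier algebras, so they respect the identifications of traces. Thus $A_0,B_0\in\mathcal R$, and Theorem \ref{clas-R} yields an isomorphism $\Phi:A\otimes\K\to B\otimes\K$ which induces $\xi$.

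Regard $A$ and $B$ as corners of their stabilizations, with strictly positive elements $e_A$ and $e_B$. Since $\xi$ is linear and $\xi(\Sigma B)=\Sigma A$, it preserves norms, finite or infinite. Hence
\[
\dd_\tau(\Phi(e_A))=\|\xi(\tau)\|=\|\tau\|=\dd_\tau(e_B),\quad\tau\in\Tp B.
\]
Let $x\in B\otimes\K$ be the image of $\Phi(e_A)^{1/2}$ under the module isomorphism of Theorem \ref{facts}(\ref{f-mod}). Then $x^*x=\Phi(e_A)$, and $xx^*$ is strictly positive in $B$. Conjugation by the partial isometry in the polar decomposition of $x$ is a trace-preserving isomorphism $\Phi(A)\to B$. Its composition with $\Phi$ is an isomorphism $A\to B$ inducing $\xi$.

Finally, $\Tp A$ has a metrizable Choquet simplex as a base, and the norm is a lower semicontinuous linear function $\Tp A\to[0,\infty]$ vanishing only at $0$. By Tsang's range theorem (\cite[Theorem 5.1]{Tsang}), any such cone and function are the trace cone and the norm function of a simple inductive limit $S$ of Razak algebras. Razak algebras are subhomogeneous with one-dimensional spectrum and zero K-theory. So $S$ has finite nuclear dimension, satisfies the UCT, and has zero K-theory; in particular it is KK-contractible. By what has just been proved, $A\cong S$.
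\end{proof}

Recall that $\W$ is the simple inductive limit of Razak algebras whose invariant is $([0,\infty),[0,1])$.

\begin{cor}\label{cor-WW}
Theorem \ref{clas-thm} applies to $A\otimes\W$ for every simple separable nuclear C*-algebra $A$. One has $\W\otimes\W\cong\W$.
\end{cor}

\begin{proof}
Since $\W$ is $\Z$-stable, $A\otimes\W$ is simple, separable, nuclear and $\Z$-stable. It is KK-contractible because $[\mathrm{id}_{A\otimes\W}]=[\mathrm{id}_A]\otimes[\mathrm{id}_\W]=0$. The algebra $\W\otimes\W$ has only one trace up to scaling, and this trace is bounded, so its invariant is that of $\W$.
\end{proof}

\end{document}
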